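\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\newtheorem{intthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\cK}{\mathcal K}\newcommand{\cT}{\mathcal T}\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}\newcommand{\cC}{\mathcal C}\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}\newcommand{\cL}{\mathcal L}
\newcommand{\bR}{\mathbb R}\newcommand{\bC}{\mathbb C}\newcommand{\bZ}{\mathbb Z}
\newcommand{\sa}{\mathsf a}\newcommand{\sN}{\mathsf N}\newcommand{\fo}{\mathfrak o}
\newcommand{\ev}{\mathrm{ev}}\newcommand{\Map}{\mathrm{Map}}\newcommand{\Sol}{\mathrm{Sol}}
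\newcommand{\Aut}{\mathrm{Aut}}\newcommand{\db}{\bar\partial}

\begin{document}
\title[Coherent smooth global Kuranishi charts]{Strictly coherent smooth global Kuranishi charts for open stable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct $C^\infty$ global Kuranishi charts for stable pseudo-holomorphic maps of any genus with boundary on a cleanly immersed Lagrangian. The charts can be chosen for all topological types and energies at once, so that every nodal stratum is a stabilisation of the corresponding fibre product, and they carry strictly compatible Thom forms. Such a system is unique up to stabilisation and cobordism. It cannot also be compatible with forgetful maps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
The algebraic structures of Lagrangian Floer theory come from one geometric fact: the nodal strata of a moduli space of stable maps are fibre products of simpler moduli spaces. To use this fact on the chain level, one needs a regularisation that preserves it.

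A global Kuranishi chart presents a whole moduli space as the zero locus of a section of a vector bundle over an orbifold. After earlier work of Siebert \cite{Sie96}, such charts were built for closed curves by Abouzaid--McLean--Smith \cite{AMS21,AMS23} and Hirschi--Swaminathan \cite{HS22}. Hirschi and Hugtenburg \cite[Theorem~1]{HH25} built them for curves of any genus with boundary on an embedded Lagrangian, and used them in \cite{HH26} to define an open-closed field theory.

Their result leaves three things to be desired. First, the charts are only smooth relative to a space of domains. A smooth structure is added afterwards by abstract smoothing theory, and it is not canonical. Second, the strata of a chart are only \emph{equivalent} to fibre products of charts. The discrepancy is absorbed by a cubical cobordism for every graph, and the operations become sums over graphs. Charts that fit together without such cobordisms have been constructed in genus zero, by Bai--Xu \cite{BX22} and Rezchikov \cite{Rez22} for Floer cylinders and by Rabah \cite{Rab24,Rab26} for discs and strips. Third, there is a single embedded Lagrangian, and \cite{HH26} leaves the whole Fukaya category to future work.

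Related results exist in other frameworks. Fukaya--Oh--Ohta--Ono construct compatible smooth Kuranishi structures for discs \cite{FOOO16,FOOO18}. These consist of local charts, and compatible perturbations are chosen below a fixed energy level; see also \cite{AFOOO}. Ekholm--Shende \cite{ES24} perturb bordered curves of all genera in order to count bare curves. McDuff--Wehrheim \cite{MW24} construct global stabilisations of polyfold Fredholm sections.

\subsection{Main results}
This paper removes all three restrictions. Let $(X,\omega)$ be a closed symplectic manifold of dimension $2n>0$, with a tame almost complex structure $J$. Let $L\to X$ be a Lagrangian immersion of a closed manifold. We assume that it is \emph{clean}: $R=L\times_XL$ is a submanifold of $L\times L$ with tangent bundle $TL\times_{TX}TL$. Examples are an embedded Lagrangian, for which $R=L$, and any finite collection of pairwise cleanly intersecting Lagrangians.

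A \emph{type} $\sa=(g,h,k,\ell,\beta)$ records the genus, the numbers of boundary circles, interior marked points and boundary marked points, and a degree. The degree $\beta$ is a homology class if $L$ is embedded and the symplectic area otherwise. Let $\Mbar_\sa$ be the moduli space of stable $J$-holomorphic maps of type $\sa$, with labelled marked points and boundary circles. The boundary may change sheets of $L$ at marked points, so evaluation is a map $\ev\colon\Mbar_\sa\to X^k\times R^\ell$. Manifolds may have components of different dimensions.

\begin{intthm}\label{thm:charts}
Let $\sa$ be any type.
\begin{enumerate}[a)]
\item $\Mbar_\sa$ has a global Kuranishi chart $\cK_\sa=(\cT_\sa,\cE_\sa,s_\sa)$ with corners, of class $C^\infty$ and of the expected virtual dimension. The stabilisation map is smooth, and $\ev$ is a submersion on $\cT_\sa$ and on each of its nodal strata. Different auxiliary choices give smoothly equivalent charts, by equivalences that preserve $\ev$ and the nodal strata.
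\item The orientation line of $\cK_\sa$ is canonically the tensor product of those of the linearised Cauchy--Riemann operator and of the deformations of the domain.
\item The charts for two tame almost complex structures are smoothly cobordant after stabilisation, compatibly with orientation lines.
\end{enumerate}
\end{intthm}

A \emph{graph} $\Gamma$ of type $\sa$ describes how to assemble a map of type $\sa$ from maps of types $\sa_v$. It says which pairs of marked points are joined into nodes, which interior marked points become collapsed boundary circles, and how the result is labelled. Loops are allowed. Let $\cK_\Gamma=(\cT_\Gamma,\cE_\Gamma,s_\Gamma)$ be the corresponding fibre product of the $\cK_{\sa_v}$, which is transverse by Theorem~\ref{thm:charts}. Let $\partial_\Gamma\cK_\sa$ be the pullback of $\cK_\sa$ to the space of maps presented as such an assembly.

\begin{intthm}\label{thm:strata}
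The charts $\cK_\sa$ can be chosen for all $\sa$ at once, invariantly under relabelling, with the following property. For every graph $\Gamma$ of type $\sa$ there are a vector bundle $p_\Gamma\colon W_\Gamma\to\cT_\Gamma$ and a smooth isomorphism
\[
\partial_\Gamma\cK_\sa\;\cong\;\bigl(W_\Gamma,\ p_\Gamma^*\cE_\Gamma\oplus p_\Gamma^*W_\Gamma,\ p_\Gamma^*s_\Gamma\oplus\Delta\bigr)
\]
preserving $\ev$, where $\Delta$ is the tautological section. If $\Gamma$ contracts to $\Gamma'$, then $p_\Gamma$ is $p_{\Gamma'}$ followed by the projections belonging to the vertices of $\Gamma'$.
\end{intthm}

Neither side has to be shrunk, and there is no energy cut-off. This lets us control the supports of Thom forms.

\begin{intthm}\label{thm:thom}
The bundles $\cE_\sa$ of Theorem~\ref{thm:strata} have Thom forms $\tau_\sa$, invariant under relabelling, such that $\theta_\sa=s_\sa^*\tau_\sa$ has compact support and
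\[
(p_\Gamma)_*\bigl(\theta_\sa|_{\partial_\Gamma\cT_\sa}\bigr)=\Bigl(\prod_v\theta_{\sa_v}\Bigr)\Big|_{\cT_\Gamma}
\qquad\text{for every }\Gamma.
\]
Any two systems produced by our construction, for any two tame almost complex structures, have stabilisations that are the ends of a system over $[0,1]$ with the same properties.
\end{intthm}

One would also like strict compatibility with forgetting marked points. This is impossible in any system whose fibre products are all transverse (Proposition~\ref{prop:forget}). We do not compare our charts with those of \cite{HH25}, and we do not compute orientation signs.

The construction uses no projective framings. As in \cite{Sie96}, we put a vector bundle of finite rank on an ambient space of maps, and we obtain such bundles from Pardon's theorem \cite{Par22}. Perturbing componentwise, by induction over the strata, is an idea of \cite{FOOO18}. Smoothness comes from exponential decay in the neck length, as in \cite{FOOO16}, and from the gluing profile of \cite{HWZ17}; we prove the version we need in Appendix~\ref{app:gluing}. The new ingredients are an inductive hypothesis that survives self-clutching and strata of codimension two without shrinking (Definition~\ref{def:coherent}), and a way to patch Thom forms that commutes with linear projections (Lemma~\ref{lem:primitive}).

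\subsection{Applications}
Theorem~\ref{thm:thom} gives chain-level relations in all genera with no correction terms. Suppose that $L$ is embedded and oriented. Suppose also that the lines in Theorem~\ref{thm:charts}b) are oriented so that boundary and fibre product orientations differ by a sign depending only on $\Gamma$. A relative spin structure provides such orientations, by the index computations in \cite[\S3]{HH25}.

\begin{cor}\label{cor:master}
The smooth forms $Q_\sa=\ev_*\theta_\sa\in\Omega^*(X^k\times L^\ell)$ satisfy
\[
dQ_\sa=\sum_\Gamma\frac{\pm1}{|\Aut\,\Gamma|}\int_L\Delta_\Gamma^*\prod_vQ_{\sa_v}.
\]
The sum runs over isomorphism classes of graphs of type $\sa$ whose only node is a boundary node, and has finitely many nonzero terms. The map $\Delta_\Gamma$ is the diagonal $L\to L\times L$, or the inclusion $L\to X$ for a collapsed circle, in the variables of that node.
\end{cor}

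\section{Smooth global Kuranishi charts}\label{sec:charts}

\subsection{Base spaces and slices}
A \emph{curve} $C$ is a connected prestable bordered Riemann surface with marked points \cite{Liu20}; its boundary may be empty. Its nodes are interior, hyperbolic (two boundary points identified) or elliptic (a boundary circle collapsed to a point). The last two kinds are the boundary nodes. The numbers $g,h$ refer to a smoothing of $C$. Nodes and marked points are called \emph{special}, and $C^*$ is their complement. A \emph{component} is a connected component of the normalisation, with the preimages of the nodes marked. Until \S\ref{subsec:proofs}, marked points and boundary circles carry no labels.

A \emph{map} on $C$ is a continuous map $u\colon C\to X$, smooth on $C^*$, with a continuous lift of its boundary values to $L$. For the lift, we cut $\partial C$ at the marked points and separate the two strands at each hyperbolic node as in the smoothing. A boundary marked point thus determines a point of $R$. Near its image there is an \emph{adapted chart} $X\supset U\to\bC^n$, in which $J(0)=i$ and both sheets of $L$ are linear \cite[Appendix~C.3]{Hor85}. We use such charts at all special points.

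The \emph{area} $\omega(u)$ is the integral of $\omega$ after $u$ has been made constant near the special points by linear interpolation in adapted charts. By Stokes' theorem it is additive over components and invariant under deformations, including the smoothing of nodes. We use Gromov compactness in the following form.
\begin{quote}
(GC) Stable holomorphic maps with bounded $g,h,k,\ell$ and area form a compact space in the Gromov topology, also when $J$ varies in a compact smooth path of tame structures.
\end{quote}
See \cite{Ye94,Liu20} for embedded $L$, and \cite[\S5]{IS99} and \cite{IS02} for immersed $L$. There are finitely many unstable topological types. Hence (GC) gives $\hbar>0$ such that every nonconstant $J$-holomorphic map with smooth unstable domain has area at least $\hbar$.

\begin{definition}
A map is \emph{stable} if each component has nonnegative area, and each unstable component has area at least $\hbar$ and an interior point of $C^*$ where $du$ is injective.
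\end{definition}

This condition is open. For $J$-holomorphic maps it is the usual one.

Let $w$ be a finite set of interior points of $C^*$ such that $(C,w)$ is stable. We present the universal deformation of $(C,w)$ as a \emph{plumbing family} $\cC\to B$. It is built from complex structures $j_v$ on the normalisation, with $v$ in a ball, which do not depend on $v$ near the special points. Each branch at a special point has an \emph{end} $[0,\infty)\times\Sigma$ with coordinates $(s,t)$, where $\Sigma=\bR/2\pi\bZ$ or $[0,\pi]$.

The two ends at a node are glued to a \emph{neck} $[0,T]\times\Sigma$, with a twist $\vartheta$ if the node is interior. At an elliptic node the single end is cut off at $s=T/2$. We set $\vartheta=0$ at boundary nodes, and $T=\infty$ means that the node is kept. The usual coordinate on the base is $q=e^{-T-i\vartheta}$. We give $B$ instead the smooth structure with coordinates $b=(v,\sigma)$, where at each node
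\[
\sigma=e^{-i\vartheta}/\log T .
\]
The universal property, applied to doubles, gives the following; see \cite[Chapter~XI]{ACG} and \cite{Liu20}.
\begin{quote}
(U) Let $\phi\colon C'_{b_0'}\to C_{b_0}$ be an isomorphism between fibres of two plumbing families, not necessarily preserving the auxiliary points. For $(b',w')$ near $(b_0',\phi^{-1}(w))$ there are a unique $b$ near $b_0$ and a unique isomorphism $C'_{b'}\to C_b$ near $\phi$ that takes $w'$ to $w$. They depend smoothly on $(b',w')$ in the usual coordinates. At each node of $C_{b_0}$ we have $q=fq'$ with $f$ smooth and nowhere zero.
\end{quote}
This remains smooth in our coordinates. Indeed, $q$ is a smooth function of $\sigma$, and
\[
\sigma=\sigma'\,\frac f{|f|}\,\Bigl(1+|\sigma'|\log\bigl(1-e^{-1/|\sigma'|}\log|f|\bigr)\Bigr)^{-1}.
\]

Let $\Map(B)$ be the set of pairs $(b,u)$ with $u$ a stable map on $C_b$. We give it the metrisable topology in which $b$ converges, the maps and their boundary lifts converge uniformly, and the maps converge in $C^\infty$ on compact subsets of $C_b^*$. These spaces present the topological stack $\cX$ of stable maps.

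A \emph{window} at $b_0$ is a compact subsurface $K$ of the interior of $C_{b_0}^*$, with a smooth trivialisation of $\cC$ near $K$. It gives a restriction map
\[
(b,u)\longmapsto(b,u|_K)\in B\times C^\infty(K,X)
\]
to a Fr\'echet manifold. This map is open, because we can preglue on the necks and extend small variations of $u|_K$ by a continuous extension operator. A function or differential form on $\Map(B)$ is \emph{smooth} if it is locally the pullback of a smooth one under a restriction map. A continuous map between such spaces is \emph{smooth} if its composite with each restriction map locally factors smoothly through a restriction map. Composition with smooth families of embeddings is smooth on spaces of $C^\infty$ maps, so the choice of trivialisation does not matter.

\begin{lemma}\label{lem:proper}
Suppose $x_j\to x$ in $\Map(B)$ and $x_j'\to x'$ in $\Map(B')$. Then any sequence of isomorphisms $\phi_j\colon x_j\to x_j'$ subconverges to an isomorphism $x\to x'$.
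\end{lemma}

\begin{proof}
Write $x=(C,u)$ and $x'=(C',u')$. Pass to doubles and extend the maps by folding. Mark the domain of $x_j$ by its own auxiliary points and by the preimages of those of $x_j'$, moving the latter by $o(1)$ so that all points are distinct. A subsequence converges in Deligne--Mumford space to a curve $\widetilde C$. Forgetting either set of points gives contractions $p\colon\widetilde C\to C$ and $p'\colon\widetilde C\to C'$, and uniform convergence gives $u\circ p=u'\circ p'$.

Let $F$ be a fibre of $p'$ that is not a point. It is a tree of spheres, with at most two points that are original marked points or attach it to the rest of $\widetilde C$. Suppose $p(F)$ is not a point. Then some extremal one among the components of $F$ that survive in $C$ has at most two special points in $C$. But $u$ is constant on $p(F)$, which contradicts stability.

By symmetry, $p$ and $p'$ have the same fibres. So $p'=\phi\circ p$ for an isomorphism $\phi$, which is the limit of the $\phi_j$. As a limit, it respects the real structures, the halves and the boundary lifts.
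\end{proof}

Thus $\cX$ has Hausdorff coarse space, and by (GC) it induces the Gromov topology on the holomorphic maps. For $x=(C,u)$ the group $G=\Aut(x)$ is compact. It is also discrete, because an infinitesimal automorphism of $C$ killed by $du$ vanishes.

Choose $w$ to be $G$-invariant, with $du$ injective at its points. For $z\in w$ choose local submanifolds $D_z\ni u(z)$ of codimension two, transverse to $u$ at $z$, with $D_{gz}=D_z$. A \emph{slice} $S$ at $x$ is a small neighbourhood of $x$ in
\[
\{(b,u')\in\Map(B): u'(z)\in D_z\text{ for all }z\in w\}.
\]

\begin{lemma}\label{lem:slice}
If $S$ is small enough, every isomorphism from a point of some $\Map(B')$ to a point of $S$ extends to a unique germ of a family of such isomorphisms. The resulting germ $\Map(B')\to S$ is smooth. Moreover, $S$ can be chosen $G$-invariant and such that $[S/G]\to\cX$ is an open embedding.
\end{lemma}

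\begin{proof}
By the implicit function theorem, the nearby preimages of the $D_z$ are smooth functions on $\Map(B')$. Using them as $w'$ in (U) proves the first two claims. In particular, $G$ acts on the germ of $S$, and $S\to\cX$ is open. By Lemma~\ref{lem:proper} and uniqueness, an isomorphism between two points of $S$ close to $x$ is given by an element of $G$.
\end{proof}

Smooth functions, forms and vector bundles on open subsets of $\cX$ are now defined through slices, as for orbifolds. We will work with germs along compact sets. Since the coarse space is Hausdorff, germs along two compact sets that agree along the intersection define a germ along the union.

\begin{lemma}\label{lem:tools}
Let $Y\subset\cX$ be compact.
\begin{enumerate}[a)]
\item For any open cover of $Y$ there are finitely many smooth functions $\chi_\alpha$ near $Y$, subordinate to the cover, with $\sum\chi_\alpha^2=1$.
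\item There is a smooth Euclidean vector bundle $\cV$ near $Y$ whose fibre at each $x$ contains the regular representation of $\Aut(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Let $x\in Y$. Take a small compact neighbourhood of $x$ in $Y$, contained in $[S/G]$, and let $F\subset S$ be the preimage of its frontier in $Y$. A point of $F$ differs from $x$ either in $b$ or in the value of the map at an interior point of $C^*$. So some smooth function on $S$ equals $1$ at $x$ and vanishes near that point. A finite product of such functions and their $G$-translates vanishes near $F$, and so extends by zero to a germ along $Y$. Finitely many of these germs have no common zero, and we normalise them.

b) Pardon \cite[Theorem~1.1]{Par22} proves that every separated orbispace with compact coarse space has a vector bundle $\cV_0$ of positive rank whose fibres are multiples of the regular representations. Cover $Y$ by finitely many compact sets over which $\cV_0$ is equivariantly trivial in a slice. By induction, it suffices to glue smooth germs $\cV',\cV''$ along compact sets $A',A''$, given isomorphisms with $\cV_0$ over these sets.

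By a), the transition map over $A'\cap A''$ can be uniformly approximated by a smooth germ. Use this germ to glue. The two transition maps differ by an automorphism close to the identity, which extends over $A''$. So the result is isomorphic to $\cV_0$ over $A'\cup A''$. A metric exists by a).
\end{proof}

\subsection{Construction}

\begin{definition}
A \emph{perturbation datum} on an open subset of $\cX$ is a smooth vector bundle $E$ with linear maps $\lambda_x\colon E_x\to\Omega^{0,1}(C^*,u^*TX)$ for $x=(C,u)$. These must be natural under isomorphisms and locally of the form
\begin{equation}\label{eq:local}
\lambda_x(e)(z)=\nu\bigl(\Pi(x,e);z,u(z)\bigr)^{0,1}.
\end{equation}
Here $\Pi$ is a smooth function on $E$ with values in some $\bR^N$. The term $\nu(a;z,y)\in\mathrm{Hom}(T_zK,T_yX)$ is smooth on $\bR^N\times K\times X$ and supported in the interior of a window $K$. We put
\[
\Sol=\{(x,e)\in E:\db_Ju+\lambda_x(e)=0\}.
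\]
\end{definition}

The form \eqref{eq:local} survives a change of slice or window, since the finitely many parameters of the change can be appended to $\Pi$. It also survives sums and multiplication by smooth functions.

Let $\cW$ and $\cL$ be the weighted Sobolev spaces of vector fields and $(0,1)$-forms along $u$ defined in Appendix~\ref{app:gluing}. Let $\cW^\infty$ and $\cL^\infty$ consist of the elements that are smooth in the interior of $C^*$. Linearising the equation at a solution, with $C$ fixed, gives $D_{x,e}\colon\cW^\infty\oplus E_x\to\cL^\infty$. We call the solution \emph{regular} if $(D_{x,e},d\,\ev)$ is surjective.

\begin{proposition}\label{prop:thickening}
The regular solutions form an open subset $\Sol^{\rm reg}\subset\Sol$. It is a smooth orbifold with corners, whose smooth functions are the local restrictions of smooth functions on $E$. Restriction to windows is smooth on it, and in each slice $(\sigma,\ev)$ is a submersion near the regular solutions over the centre.
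\end{proposition}

\begin{proof}
Fix a solution $(x,e_0)$ and a slice $S$ at $x$. Pull the datum back to a neighbourhood of $x$ in $\Map(B)$, trivialise $E$, and write $\lambda$ as in \eqref{eq:local}. Forms supported in windows are dense in $\cL$. So we can enlarge $K$ and $N$, giving $\Pi$ vanishing new components, until the linearisation $D^\nu$ of
\[
\db_Ju+\nu(a;\cdot,u)^{0,1}=0
\]
in $(a,u)$ is surjective at $a_0=\Pi(x,e_0)$. By Theorem~\ref{thm:gluing}, the nearby solutions $(b,a,u)$ form a manifold with corners $\cN$. The solutions of the original equation are the zeros of the smooth function $a-\Pi$ on $\cN\times E_x$.

At such a zero consider the map
\[
(\dot a,\xi,\dot e)\longmapsto\bigl(D^\nu(\dot a,\xi),\ \dot a-d\Pi(\xi,\dot e),\ d\,\ev(\xi)\bigr).
\]
Each of its first two components is surjective. Restricting to the kernel of either one shows that the solution is regular if and only if $(a-\Pi,\ev)$ is a submersion on the fibre of $\cN\times E_x\to B$. So regularity is open, and the regular zeros form a manifold with corners on which $(b,\ev)$ is a submersion.

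It remains to impose the conditions $u(z)\in D_z$. By (U), moving the auxiliary points of $C$ gives smooth paths of solutions through $(x,e_0)$. Along them $\sigma$ and $\ev$ are constant, while $(u(z))_{z\in w}$ moves in all directions normal to $\prod D_z$. Hence the slice is cut out transversely, and $(\sigma,\ev)$ is a submersion on it.

By Theorem~\ref{thm:gluing}, smooth functions on $E$ restrict to smooth functions, and they include a coordinate system. This characterises the smooth structure, so transition maps are smooth.
\end{proof}

Let $\cT\subset\Sol^{\rm reg}$ be open. Let $\cE$ be the pullback of $E$ to $\cT$, and put $s(x,e)=e$. The zeros of $s$ are the $J$-holomorphic maps in $\cT$. If the isotropy groups act faithfully on $E$, then the orthonormal frame bundle of $\cE$ is a manifold with corners, with an almost free action of an orthogonal group and quotient $\cT$. In this way $\cK=(\cT,\cE,s)$ is a smooth global Kuranishi chart. The stabilisation map is smooth because it is a smooth function of $(v,q)$.

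\subsection{Orientation lines}
Put $d(C)=3(2g+h-2)+2k+\ell=\dim B-2|w|$. Let $\fo(C)$ be the orientation line of $B$. It does not depend on $w$, since each auxiliary point contributes a complex line. Let $D_u$ be the linearisation of $\db_J$.

\begin{proposition}\label{prop:orientation}
We have $\dim\cT-\operatorname{rank}\cE=\operatorname{ind}D_u+d(C)$, and there is a canonical isomorphism $\fo(\cT)\otimes\fo(\cE)^\vee\cong\fo(D_u)\otimes\fo(C)$.
\end{proposition}

\begin{proof}
The vertical tangent bundle of $\cN\to B$ is $\ker D^\nu$. The operator $D^\nu$ is a surjective stabilisation, by $\bR^N$, of a real Cauchy--Riemann operator on $u^*TX$. Such kernel bundles define the orientation local system of the index, and the space of these operators is affine. Hence $\fo(\cN)\cong\fo(D_u)\otimes\fo(\bR^N)\otimes\fo(C)$. Now $\cT$ is cut out of $\cN\times E_x$ by an equation with values in $\bR^N$, and by equations with values in the complex lines $T_{u(z)}X/T_{u(z)}D_z\cong T_zC$. Both formulae follow. At each point the isomorphism is the one induced by the linear homotopy from $D_{x,e}$ to $D_u\oplus0$, so it does not depend on the presentation \eqref{eq:local}.
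\end{proof}

\subsection{Uniqueness up to equivalence}

\begin{proposition}\label{prop:unique}
Let $(E_0,\lambda_0)$ and $(E_1,\lambda_1)$ be perturbation data near a compact moduli space $\Mbar$, and suppose all its points are regular for both. Near $\Mbar$, the chart of $(E_0\oplus E_1,\lambda_0+\lambda_1)$ is smoothly isomorphic to a stabilisation of either chart, compatibly with $\ev$ and the nodal strata.
\end{proposition}

\begin{proof}
Call the thickenings $\cT_0,\cT_1,\cT_{01}$. Near $\Mbar$ we have $\cT_0=s_1^{-1}(0)\subset\cT_{01}$, and $(\sigma,\ev,s_1)$ is a submersion in local trivialisations. Choose a connection on $\cE_1$. A partition of unity gives a right inverse $\Theta\colon\cE_1\to T\cT_{01}$ of $\nabla s_1$ that is tangent to the nodal strata and to the fibres of $\ev$.

For small $e\in\cE_1|_{\cT_0}$, solve $\dot\gamma=\Theta(e(t))$, where $e(t)$ is the parallel transport of $e$ along $\gamma$. Then $s_1(\gamma(t))=te(t)$. So $e\mapsto\gamma(1)$ is a tubular neighbourhood of $\cT_0$ near $\Mbar$, in which $s_1$ is tautological.

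Identify $\cE_0$ with its pullback from $\cT_0$. Then $s_0(e)=s_0(0)+A(e)e$, where $A(e)$ is the average of the fibre derivative of $s_0$ over the segment from $0$ to $e$. The shear $(e_0,e_1)\mapsto(e_0-Ae_1,e_1)$ gives the required isomorphism. The argument for $\cT_1$ is symmetric.
\end{proof}

\section{Boundary strata and coherent systems}

\subsection{Coherent systems}
Let $\sN(x)$ be the set of nodes of $x\in\cX$. For $I\subset\sN(x)$, let $x^I$ be the normalisation of $x$ at $I$, with the new points marked. It is a finite collection of points of $\cX$, its \emph{pieces}. We extend all data to such collections by taking products. For example, $E_{x^I}$ is the sum of the fibres at the pieces, and $x^I\in Z$ means that all pieces lie in $Z$.

For a slice $S$ at $x$, put $S_I=\{\sigma_i=0\text{ for }i\in I\}$. Over $S_I$ the normalised family is a product of plumbing families. So the pieces depend smoothly on the point of $S_I$, by Lemma~\ref{lem:slice}.

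Define the locally constant function
\[
c(x)=d(C)+6\,\omega(u)/\hbar .
\]
Normalising an interior node lowers the total value of $d$ by two, and normalising a boundary node lowers it by one. We always have $d(C)\ge-6$, and $d(C)<0$ forces an unstable component. Hence $c\ge0$, and each piece $y$ of $x^I$ with $I\ne\emptyset$ has $c(y)\le c(x)-1$. Put $\cX_m=\{m\le c<m+1\}$. By (GC), the set $\Mbar_m$ of $J$-holomorphic maps in $\cX_m$ is compact.

\begin{definition}\label{def:coherent}
A \emph{coherent system} consists of the following data for each $m\ge0$:
\begin{itemize}
\item a compact set $Z_m$ with $\Mbar_m\subset Z_m\subset\cX_m$;
\item a perturbation datum $(E,\lambda)$ near $Z_m$, with $E$ Euclidean and with faithful isotropy actions;
\item an open, fibrewise convex neighbourhood $O$ of the zero section in $E|_{Z_m}$;
\item isometric embeddings $\iota_I\colon E_{x^I}\to E_x$, for $x$ near $Z_m$ and $\emptyset\ne I\subset\sN(x)$, which are smooth on each $S_I$ and natural under isomorphisms.
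\end{itemize}
Write $Z=\bigsqcup Z_m$, $\iota_\emptyset=\mathrm{id}$, $\pi_I=\iota_I^*$ and $P_I=\iota_I\pi_I$. We require the following.
\begin{enumerate}[label=(C\arabic*)]
\item For all $x\in\cX$ and $I\subset\sN(x)$, we have $x\in Z$ if and only if $x^I\in Z$. In that case $O_x=\pi_I^{-1}(O_{x^I})$.
\item Near $Z$ we have $P_IP_{I'}=P_{I\cup I'}$. If $I$ and $I'$ are disjoint, then $\iota_{I\cup I'}$ is the composite $E_{x^{I\cup I'}}\to E_{x^I}\to E_x$.
\item Near $Z$ we have $\lambda_x=\lambda_{x^I}\circ\pi_I$.
\item The set $\cT=\Sol\cap O$ is open in $\Sol$ and consists of regular solutions.
\end{enumerate}
\end{definition}

In (C4), $\Sol$ is the set of solutions over a neighbourhood of $Z$ in $\cX$. The sets $Z_m$ and $O$ thus specify the size of the thickening, and (C1) makes the sizes match exactly.

\begin{theorem}\label{thm:coherent}
Coherent systems exist.
\end{theorem}

\begin{proof}
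Suppose the data are given below level $m$. Let $Z^\partial$ be the set of nodal $x\in\cX_m$ with $x^{\sN(x)}\in Z$. By (C1) at lower levels, it is equivalent to ask that $x^I\in Z$ for one, or for every, nonempty $I$.

The set $Z^\partial$ is compact. Indeed, its points arise by forming one node from one or two points of the compact set $\bigcup_{j<m}Z_j$, and the matching conditions are closed. It contains all nodal points of $\Mbar_m$. Put $Y=Z^\partial\cup\Mbar_m$, and choose $\cV$ near $Y$ as in Lemma~\ref{lem:tools}.

\smallskip\noindent\textbf{Step 1: the bundle.}
Let $x\in Z^\partial$, with slice $S$ and group $G$. For $\emptyset\ne I\subset\sN(x)$ we have the bundle $E_I$ on $S_I$ with fibres $E_{y^I}$. For $I\subset I'$ we have embeddings $\iota_{II'}\colon E_{I'}\to E_I|_{S_{I'}}$. We look for maps $\phi_I$ from the $E_I$ to a single Euclidean bundle such that
\begin{equation}\label{eq:embed}
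\phi_I\,\iota_{II'}=\phi_{I'}\quad(I\subset I'),\qquad
\phi_I^*\phi_{I'}=\iota_{I,I\cup I'}\,\iota_{I',I\cup I'}^*\quad\text{on }S_{I\cup I'}.
\end{equation}
These identities imply that the $\phi_I$ are isometric and satisfy (C2). If several families $\phi^\alpha$ satisfy them and $\sum\chi_\alpha^2=1$, then so does $\bigoplus\chi_\alpha\phi^\alpha$.

Lemma~\ref{lem:trivialise}b) gives a solution near $x$ with values in a Euclidean space $F$. The direct sum of its $G$-translates, divided by $|G|^{1/2}$, is an equivariant solution with values in $F\otimes\bR[G]$. This representation embeds into a sum of copies of $\cV_x$. By averaging and polar decomposition we obtain an equivariant isometric embedding of bundles near $x$.

Cover $Z^\partial$ by finitely many such neighbourhoods, and combine the solutions using Lemma~\ref{lem:tools}a). We obtain a bundle $E$, which is a sum of copies of $\cV$, and embeddings $\iota_I$ that satisfy (C2) at all nodal points near $Y$.

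\smallskip\noindent\textbf{Step 2: the perturbation.}
Condition (C3) prescribes $\lambda$ on each $S_I$. By (C2) and induction, these prescriptions $\lambda_I$ agree on intersections. Trivialise $E$ near $x\in Z^\partial$, and use the retractions $r_I$ of Appendix~\ref{app:extension}. By Lemma~\ref{lem:inclusion}, the perturbation
\[
\sum_{I\ne\emptyset}(-1)^{|I|+1}r_I^*\lambda_I
\]
restricts to $\lambda_I$ on each $S_I$. Averaging over $G$ and patching with a partition of unity gives $\lambda$ near $Y$ satisfying (C3).

For $x\in Z^\partial$ put $O^\partial_x=\pi_I^{-1}(O_{x^I})$. By induction, this does not depend on $I\neq\emptyset$. The set $O^\partial$ is fibrewise convex. It is open in $E|_{Z^\partial}$, because it is open over each of the closed sets $Z^\partial\cap S_{\{i\}}$.

Every solution $(x,e)\in O^\partial$ is regular. Indeed, by (C3) and (C4), $(x^I,\pi_Ie)$ is a collection of regular solutions. We can therefore solve the linearised equation on it with arbitrary values at the old marked points and with value zero at the new ones. The resulting vector field descends to $x$, and $\pi_I$ is onto.

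The irregular points of $\Mbar_m$ thus form a compact set of maps without nodes. At such a point choose finitely many forms, supported in a window, that span the cokernel of $D_u|_{\ker d\,\ev}$. They extend to a perturbation on a trivial bundle $\bR^N$ over the slice, and its $G$-translates give an equivariant perturbation on $\bR^N\otimes\bR[G]$. Compose this with an equivariant surjection from $\cV^{\oplus N}$, and multiply by a cut-off function that vanishes near the nodal maps.

At $e=0$ the linearisation is $D_u\oplus\lambda_x$, so adding summands preserves regularity there. After adding finitely many such summands to $(E,\lambda)$, all points of $\Mbar_m$ are regular. We add one more copy of $\cV$, with zero perturbation, to make the isotropy actions faithful. The new perturbations vanish on nodal maps. Hence (C2), (C3) and the statements about $O^\partial$ hold for the enlarged datum. Fix an open set $U\supset Y$ on which the datum is defined and (C2) and (C3) hold.

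\smallskip\noindent\textbf{Step 3: the sets $Z_m$ and $O$.}
Consider
\[
A=(\Sol\cap O^\partial)\cup(\Mbar_m\times\{0\})\subset\Sol^{\rm reg}.
\]
It is $\sigma$-compact, since $\Sol\cap O^\partial$ is locally closed in a vector bundle over a compact metrisable space.

Each point $(x,e)\in A$ has arbitrarily small compact neighbourhoods in $\Sol^{\rm reg}$ whose nodal points all lie in $O^\partial$. To see this, note that a nearby nodal solution lies over some $S_{\{i\}}$. Its image under $\pi_{\{i\}}$ is a solution close to the image of $(x,e)$. So that image lies in $\cT$, by (C4) at lower levels.

Write $A$ as a countable union of compact sets, and choose a decreasing countable neighbourhood base of $Y$. Cover the $j$th compact set by finitely many of these neighbourhoods, lying over the $j$th member of the base. We get compact sets $A_1,A_2,\ldots$ whose interiors in $\Sol$ cover $A$, and almost all of which lie over any given neighbourhood of $Y$. Let $Z_m$ be the union of $Y$ and the images of the $A_j$. It is a compact subset of $U$, and its nodal points are exactly those of $Z^\partial$.

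Let $\Omega\subset E|_{Z_m}$ be the complement of the two closed sets
\[
\Sol\setminus\bigcup_j\operatorname{int}A_j\qquad\text{and}\qquad E|_{Z^\partial}\setminus O^\partial .
\]
Then $\Omega$ contains the zero section, and $\Omega|_{Z^\partial}=O^\partial$. Lemma~\ref{lem:convex} gives an open, fibrewise convex neighbourhood $O\subset\Omega$ of the zero section with $O|_{Z^\partial}=O^\partial$. This proves (C1). Finally, $\Sol\cap O=O\cap\bigcup_j\operatorname{int}A_j$. This set is open in $\Sol$, because the $A_j$ lie over $Z_m$. This proves (C4).
\end{proof}

\subsection{The charts and their strata}\label{subsec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:charts}a), b) and Theorem~\ref{thm:strata}]
Labelled maps of type $\sa$ form an open and closed part of a finite cover of some $\cX_m$. Pull a coherent system back to it, and let $\cK_\sa$ be the chart with thickening $\Sol\cap O$. Invariance under relabelling is automatic. Parts a) and b) of Theorem~\ref{thm:charts} follow from Propositions~\ref{prop:thickening}, \ref{prop:orientation} and~\ref{prop:unique}.

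Let $x$ be assembled according to $\Gamma$, and let $I$ be the set of nodes so formed. By (C1) and (C3), we have $(x,e)\in\cT_\sa$ if and only if $(x^I,\pi_Ie)\in\cT_\Gamma$. Let $W_\Gamma\to\cT_\Gamma$ be the bundle with fibre $\ker\pi_I$. Then
\[
(x,e)\longmapsto\bigl((x^I,\pi_Ie),\ e-P_Ie\bigr)
\]
is an isomorphism of topological orbifolds $\partial_\Gamma\cT_\sa\to W_\Gamma$. The maps $x$ and $x^I$ have the same windows. So both directions are smooth, by the description of smooth functions in Proposition~\ref{prop:thickening}. The splitting $E_x=\iota_IE_{x^I}\oplus\ker\pi_I$ identifies the bundles and the sections. The composition law for the $p_\Gamma$ is the adjoint of the one in (C2).
\end{proof}

\section{Thom systems and cobordisms}

\subsection{Thom forms}
Forms on a vector bundle $E$ will have coefficients in $\fo(E)$, placed in degree $-\operatorname{rank}E$. Their supports will be fibrewise bounded, locally uniformly in the base. With these conventions, integration along a surjective bundle map is a chain map of degree zero. It is functorial and commutes with base change. A \emph{Thom form} is a closed form of degree zero with fibre integral $1$.

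\begin{lemma}\label{lem:primitive}
To any two Thom forms $\tau,\tau'$ on $E$ one can assign a form $H(\tau,\tau')$ such that
\[
dH(\tau,\tau')=\tau'-\tau,\qquad H(\tau,\tau)=0,\qquad\pi_*H(\tau,\tau')=H(\pi_*\tau,\pi_*\tau')
\]
for every surjective bundle map $\pi$. The assignment commutes with base change. The form is supported in the fibrewise convex hull of the supports of $\tau$ and $\tau'$.
\end{lemma}

\begin{proof}
Over the product of the base with $[0,1]$, the bundle map $(e,e')\mapsto(1-t)e+te'$ from $E\oplus E$ to $E$ is surjective. It pushes $\tau\times\tau'$ forward to a Thom form that equals $\tau$ at $t=0$ and $\tau'$ at $t=1$. Let $H(\tau,\tau')$ be the integral of that form over $[0,1]$. The first identity is Stokes' formula. Exchanging the factors and replacing $t$ by $1-t$ gives $H(\tau',\tau)=-H(\tau,\tau')$, whence the second. The third holds because $\pi$ is linear. The remaining claims are clear from the definition.
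\end{proof}

\begin{proposition}\label{prop:thom}
Every coherent system has a smooth Thom form $\tau$ on $E$ near $Z$ with the following properties.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item Over $Z$, the support of $\tau$ lies in $O$.
\item On each $S_I$, the form $(\pi_I)_*\tau$ is the product $\tau_I$ of the Thom forms of the pieces.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $m$, and first solve the problem near a point $x\in Z_m$. If $x$ has no nodes, we average a Thom form of small support over $G$.

Otherwise, trivialise $E$ near $x$ so that the $P_{\{i\}}$ are constant coordinate projections, by Lemma~\ref{lem:trivialise}a). Fix a compactly supported $1$-form $\gamma$ on $\bR$ of integral one. Let $\gamma_I$ be the product of its copies over the coordinates of $\ker P_I$. The operators
\[
R_i\eta=r_i^*\bigl((P_{\{i\}})_*\eta\bigr)\times\gamma_{\{i\}}
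\]
are linear. By induction and (C2), the forms $\eta_I=r_I^*\tau_I\times\gamma_I$ satisfy $R_i\eta_I=\eta_{I\cup\{i\}}$. So by Lemma~\ref{lem:inclusion} the closed form
\[
\sum_{I\ne\emptyset}(-1)^{|I|+1}\eta_I
\]
satisfies (T2) for singletons, and hence for all $I$. Its fibre integral is $\sum_{I\neq\emptyset}(-1)^{|I|+1}=1$. Over $x$, the support of $\eta_I$ lies in $\pi_I^{-1}(O_{x^I})=O_x$. Since $O$ is open, (T1) holds near $x$. Averaging over $G$ preserves all these properties.

It remains to patch solutions $\tau,\tau'$ given near compact sets $A,A'\subset Z_m$. By Lemma~\ref{lem:tools}a), there is a smooth function $\chi$ near $A\cup A'$ that is $0$ near the points of $A$ where $\tau'$ is undefined, and $1$ near the points of $A'$ where $\tau$ is undefined. Then
\[
\tau+d\bigl(\chi H(\tau,\tau')\bigr),
\]
extended by $\tau$ and $\tau'$ near those points, is a Thom form near $A\cup A'$. It satisfies (T1) because $O$ is convex. It satisfies (T2) because $(\pi_I)_*H(\tau,\tau')=H(\tau_I,\tau_I)=0$. Finitely many such steps cover $Z_m$.
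\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:thom}]
Let $\tau_\sa$ be the pullback of $\tau$ to $\cE_\sa$. Since $s_\sa$ is tautological, $\theta_\sa$ is the restriction of $\tau$ to $\cT_\sa\subset E$. The set $\operatorname{supp}\tau\cap\Sol\cap E|_{Z_m}$ is compact, and by (T1) it lies in $\cT$. So $\theta_\sa$ has compact support. The space $\partial_\Gamma\cT_\sa$ is the full preimage of $\cT_\Gamma$ under $\pi_I$. Hence the formula follows from (T2) by base change.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:master}]
The map $\ev$ is a submersion on every corner stratum, so $Q_\sa$ is smooth and Stokes' formula for fibre integrals applies. The boundary of $\cT_\sa$ is the disjoint union of the orbifolds $\partial_\Gamma\cT_\sa/\Aut\,\Gamma$. Only finitely many are nonempty, because the $Z_m$ are compact. On each of them, integrate first along $p_\Gamma$ and use Theorem~\ref{thm:thom}. Then apply base change along $\Delta_\Gamma$.
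\end{proof}

\subsection{Cobordisms}

\begin{proof}[Proof of Theorem~\ref{thm:charts}c) and the second part of Theorem~\ref{thm:thom}]
Suppose coherent systems with Thom forms are given for $J_0$ and $J_1$. Join these by a smooth path $J_t$ of tame structures, and decrease $\hbar$ so that it works for all $t$. This replaces $\cX$ by a stack containing it as an open part. The given systems remain coherent, because stability is a condition on components and the sets on which $c$ is bounded do not change.

We now work on $\cX\times[0,1]$, and include $t$ in all restriction maps. Regularity is defined with $t$ fixed. Section~\ref{sec:charts} applies, since Theorem~\ref{thm:gluing} allows $J$ to depend on parameters, and it shows that $(t,\sigma,\ev)$ is a submersion.

Give each point $(x,t)$ with $t\in\{0,1\}$ one additional formal node $*$, with $\sigma_*=t$ or $1-t$. If $*\notin I$, the pieces of $(x,t)^I$ are those of $x^I$, at the same $t$. If $*\in I$, they are the pieces of $x^{I\setminus\{*\}}$, and they carry the data of the given system for $J_t$.

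In both cases, for $I\ne\emptyset$, the data on the pieces are known before level $m$ is treated. They satisfy (C1)--(C4), (T1) and (T2), by induction in the first case and by hypothesis in the second. The set $Z^\partial$ is still compact, since it gains only the two given sets $Z_m$. The proofs of Theorem~\ref{thm:coherent} and Proposition~\ref{prop:thom} use nothing else about the pieces. They therefore produce a system over $[0,1]$. The case $I=\{*\}$ says that its ends are stabilisations of the given charts, with Thom forms that push forward to the given ones. By (C2), these stabilisations are compatible with all $p_\Gamma$. Proposition~\ref{prop:orientation} identifies the orientation lines.
\end{proof}

\subsection{Forgetful maps}
Let $\cT$ be the thickening of any smooth chart for the space $X$ of constant spheres with three marked points, with smooth extensions $\ev_1,\ev_2,\ev_3$ of the evaluation maps. The fibre product
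\[
F=\{(y,y')\in\cT\times\cT:\ev_3(y)=\ev_1(y')\}
\]
describes a stratum of spheres with four marked points. Forgetting the third point of $y'$ contracts that sphere, and moves its second point to the third point of $y$. We say that a system is \emph{compatible with this forgetful map} if the projection $(y,y')\mapsto y$ preserves evaluation accordingly, that is, if $\ev_2(y')=\ev_3(y)$ on $F$.

\begin{proposition}\label{prop:forget}
No system of smooth charts with transverse fibre products $\cT_\Gamma$ is compatible with this forgetful map.
\end{proposition}

\begin{proof}
The map $\ev_3$ is onto $X$, already on the zero locus. So every $y'\in\cT$ occurs in $F$, and compatibility gives $\ev_1=\ev_2$ on $\cT$. Since $\dim X>0$, the map $(\ev_1,\ev_2)$ is then not transverse to the diagonal. Hence the fibre product for the graph that joins these two marked points is not transverse.
\end{proof}

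A related algebraic obstruction is noted in \cite[\S1]{HH26}.

\appendix

\section{Moduli spaces of regular solutions}\label{app:gluing}

We use the local elliptic theory of \cite[Appendix~B]{MS12} freely. Steps 1--3 in the proof of Theorem~\ref{thm:gluing} follow the usual gluing scheme; compare \cite[Chapter~10]{MS12} and \cite[Appendix~B]{Par16}. Step 4 obtains estimates of the kind proved in \cite{FOOO16}, by interpolation.

\subsection{Fredholm set-up}
Fix $p>2$. Consider $\db=\partial_s+i\partial_t$ on functions $\bR\times\Sigma\to\bC^n$. On the strip, we require the two boundary lines to map to subspaces $\Lambda_0,\Lambda_1$ that are Lagrangian for a constant symplectic form $\omega$ taming $i$.

\begin{lemma}\label{lem:model}
There is $\delta_0>0$, which can be chosen uniformly for the pairs $(\Lambda_0,\Lambda_1)$ coming from $R$, such that the following holds for $0<\delta<\delta_0$.
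\begin{enumerate}[a)]
\item The operators $\db\colon e^{\pm\delta s}W^{1,p}\to e^{\pm\delta s}L^p$ are isomorphisms.
\item Every holomorphic function of growth $O(e^{\delta|s|})$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
For the cylinder put $M=1$. For the strip let $c_j$ be the antilinear involution fixing $\Lambda_j$, and put $M=c_1c_0$. Reflection identifies functions on the strip with functions on $\bC$ such that $\xi(z+2\pi i)=M\xi(z)$ and $\xi(\bar z)=c_0\xi(z)$. The second condition is invariance under an involution that commutes with $\db$.

Write $M=e^{2\pi iA}$, where the eigenvalues $\alpha$ of $A$ have $|\mathrm{Re}\,\alpha|\le\frac12$. Multiplication by $e^{-itA}$ makes $\xi$ periodic and turns $\db$ into $\db-A$. Let $\delta_0$ be the minimum of $\frac12$ and the nonzero numbers $|\mathrm{Re}\,\alpha|$. The scalar operator $\db-\mu\colon W^{1,p}\to L^p$ on the cylinder is invertible for $\mu\in\bR\setminus\bZ$ \cite[Lemma~2.4]{Sal99}. An imaginary part of $\mu$ can be removed by conjugating with $e^{is\,\mathrm{Im}\mu}$. Putting $A$ in triangular form proves a).

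By Fourier expansion, the functions in b) form a finite-dimensional space on which $\partial_s$ has imaginary spectrum. For the cylinder they are constant. For the strip, suppose $\partial_s\ne0$ on this space. Then there is a nonconstant solution that is either periodic in $s$ or of the form $zv+v'$. The first case is impossible, because Stokes' theorem gives zero area over a period. In the second case $v\in\Lambda_0\cap\Lambda_1$, $v'\in\Lambda_0$ and $i\pi v+v'\in\Lambda_1$. Hence $\omega(v,iv)=0$, so $v=0$, a contradiction. This proves b).

It follows that the generalised eigenspaces of $M$ for positive real eigenvalues add up to $\ker(M-1)=(\Lambda_0\cap\Lambda_1)\otimes\bC$. By cleanness, its dimension is locally constant on the compact set $R$. So the other eigenvalues stay uniformly away from the positive axis, and $\delta_0$ can be chosen uniformly.
\end{proof}

Fix $0<2\delta<\delta_0$. Define the \emph{depth} $\varrho$ to be $s$ on an end, $\min(s,T-s)$ on a neck, and $0$ elsewhere. For vector fields $\xi$ and $(0,1)$-forms $\eta$ put
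\[
\|\xi\|_\delta=\sup|\xi|+\|e^{\delta\varrho}\nabla\xi\|_{L^p},\qquad\|\eta\|_\delta=\|e^{\delta\varrho}\eta\|_{L^p}.
\]
On ends and necks we use the flat metric and adapted charts. The space $\cW$ consists of the continuous vector fields of finite norm that satisfy the boundary conditions, including those at elliptic nodes. The space $\cL$ consists of the forms of finite norm.

By the Sobolev and Hardy inequalities, on each end $\xi$ is a constant plus an element of $e^{-\delta s}W^{1,p}$. Moreover,
\begin{equation}\label{eq:osc}
\text{the oscillation of $\xi$ on the part $\{\varrho\ge r\}$ of an end or neck is }O(e^{-\delta r}\|\xi\|_\delta).
\end{equation}
We treat an elliptic neck by reflecting it in its boundary circle, using the antilinear involution that fixes the sheet of $L$.

\begin{lemma}\label{lem:neck}
There are $\epsilon,C_0>0$, independent of $T$, with the following property. Let $\xi$ be a bounded $W^{1,p}_{\rm loc}$ function on an end or neck, satisfying the boundary conditions. Suppose $\db\xi+\alpha\,\partial_t\xi=\eta$ for a matrix function $\alpha$ with $|\alpha|\le\epsilon$. Then
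\[
\|\xi|_{\{\varrho\ge1\}}\|_\delta\le C_0\bigl(\|\eta\|_\delta+\sup|\xi|\bigr).
\]
The same holds with $2\delta$ in place of $\delta$.
\end{lemma}

\begin{proof}
First let $\zeta$ be supported in $(0,T)\times\Sigma$. Cut $\db\zeta$ into two parts at $s=T/2$. Invert $\db$ on them by Lemma~\ref{lem:model}a), with the weights $e^{\delta s}$ and $e^{\delta(T-s)}$. By Lemma~\ref{lem:model}b), the sum of the two solutions differs from $\zeta$ by a constant, which we estimate at $s=0$. This gives $\|\zeta\|_\delta\le C\|\db\zeta\|_\delta$.

Apply this to $\zeta=\psi(s)\xi$, where the cut-off $\psi$ equals $1$ on $[1,T-1]$. We have $\db\zeta=\psi\eta+\psi'\xi-\alpha\,\partial_t\zeta$, and the last term can be absorbed. For an end, restrict to $[0,T]\times\Sigma$ and let $T\to\infty$.
\end{proof}

In particular, a $J$-holomorphic end or neck with small image has uniformly bounded $2\delta$-norm on $\{\varrho\ge1\}$. Together with Lemma~\ref{lem:model}a), this shows that $D_u\colon\cW\to\cL$ is Fredholm at solutions. For embedded $L$, removal of singularities now shows that our holomorphic maps are the usual ones.

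\subsection{Gluing}
Let $\cC\to B$ be a plumbing family with central fibre $C$, not necessarily universal, and let $\nu$ be as in \eqref{eq:local}. We allow $J$ to depend smoothly on $v$. Consider the triples $(b,a,u)$ with
\begin{equation}\label{eq:pde}
\db_Ju+\nu(a;\cdot,u)^{0,1}=0 .
\end{equation}

\begin{theorem}\label{thm:gluing}
Suppose the linearisation $D^\nu\colon\bR^N\oplus\cW\to\cL$ is surjective at a solution $(0,a_0,u_0)$. Then a neighbourhood $\cN$ of this point in the solution set is a smooth manifold with corners, with the following properties.
\begin{enumerate}[1)]
\item It has coordinates $(b,\kappa)$, where $\kappa$ is a smooth function of $a$ and of the values of $u$ at finitely many points of a window.
\item The maps $a$ and $\ev$, and the restriction of $u$ to any window, are smooth on $\cN$.
\item At every point of $\cN$, the operator $D^\nu$ is surjective, and its kernel is the tangent space of the fibre of $\cN\to B$.
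\end{enumerate}
\end{theorem}

\begin{proof}
The kernel of $D^\nu$ is finite-dimensional. So we can choose $\kappa$ as in 1), vanishing at the given solution, with $d\kappa$ an isomorphism on this kernel. All constants below are independent of $\sigma$, and $|\sigma|$ is small.

\smallskip\noindent\textbf{Step 1: pregluing.}
Shrink the ends so that $u_0$ maps them well inside the region where $|J-i|\le\epsilon$. Trivialise $u_0^*TX$ on the ends by adapted charts, so that it descends to every $C_b$. We write maps near $u_0$ as sections $\xi$ of this bundle. To do so, we use a $z$-dependent exponential map that preserves the relevant sheet of $L$ along $\partial C$. We shift it so that on ends and necks $\xi$ is the map itself, read in the chart.

After identifying the bundles of $(0,1)$-forms, the left side of \eqref{eq:pde} is an affine function of $\nabla\xi$, with coefficients smooth in $(v,a,z,\xi)$. On ends and necks it is $\partial_s\xi+J(\xi)\partial_t\xi$. Appending $\kappa$ gives a map $F_\sigma(v,a,\xi)$ between Banach spaces. Our norm controls $\sup|\xi|$, and there is no term of order zero on ends and necks. Hence $F_\sigma$ is smooth, and each of its derivatives is uniformly bounded on the balls used below.

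The section $\xi_0$ representing $u_0$ has finite $2\delta$-norm by Lemma~\ref{lem:neck}. Let $\xi_\sigma$ be obtained by cutting it off to zero just before the middle of each neck. Then $F_\sigma(0,a_0,\xi_\sigma)\to0$ as $\sigma\to0$. Let $D_\sigma$ be the derivative of $F_\sigma$ in $(a,\xi)$ at this point. The operator $D_0$ is invertible. On $\{\varrho\ge r\}$, the operator $D_\sigma$ differs from $\db$ by $O(e^{-\delta r})$ in norm.

\smallskip\noindent\textbf{Step 2: $D_\sigma$ has a uniformly bounded inverse.}
Given an element of the target, cut its form part at the middle of each neck, extend by zero, and apply $D_0^{-1}$. On the two ends at a node the result is $\zeta_0+\zeta_\pm$, with $\zeta_0$ constant and $\zeta_\pm\in e^{-\delta s}W^{1,p}$. On the neck replace it by
\[
\zeta_0+\psi(s)\zeta_++\psi(T-s)\zeta_- .
\]
Here $\psi=1$ for $s\le T/2$, $\psi=0$ for $s\ge3T/4$, and $\psi'=O(1/T)$. For an elliptic neck, $\zeta_-$ is the mirror image of $\zeta_+$. This defines a uniformly bounded operator. It is a right inverse up to an error supported in $\{\varrho\ge T/4\}$ and of norm $O(1/T)$ on each neck. So $D_\sigma$ has a uniformly bounded right inverse.

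Suppose $D_{\sigma_j}(\dot a_j,\zeta_j)=0$ for unit vectors $(\dot a_j,\zeta_j)$, with $\sigma_j\to0$. A subsequence converges, uniformly on compact subsets of $C^*$, to a solution of finite norm. By \eqref{eq:osc}, the limit satisfies the matching conditions at the nodes. So it lies in $\ker D_0=0$. Using \eqref{eq:osc} again, we get $|\dot a_j|+\sup|\zeta_j|\to0$. Local elliptic estimates and Lemma~\ref{lem:neck} now give $\|\zeta_j\|_\delta\to0$, a contradiction.

\smallskip\noindent\textbf{Step 3: the gluing map.}
The inverse function theorem gives a ball of fixed radius about $(a_0,\xi_\sigma)$ on which $F_\sigma(v,\cdot)$ is uniformly bi-Lipschitz, with uniformly invertible derivative. For small $(v,\sigma,y)$, the equation $F_\sigma=(0,y)$ has a unique solution in this ball. The solution lies in the ball of half the radius, and it tends to the centre as $(v,\sigma,y)\to0$.

Every solution of \eqref{eq:pde} close to $(0,a_0,u_0)$ lies in the ball. Indeed, on $\{\varrho\ge r\}$ the weighted norms of its derivative and of $\nabla\xi_\sigma$ are $O(e^{-\delta r})$, by Lemma~\ref{lem:neck} with weight $2\delta$. On the complement we have $C^\infty$ convergence, and uniform convergence holds everywhere. Conversely, the solutions just constructed tend to $(0,a_0,u_0)$ as $(v,\sigma,y)\to0$, by elliptic regularity. Hence $(b,\kappa)$ maps a neighbourhood of this point bijectively onto a neighbourhood of zero, and the inverse is continuous at zero.

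\smallskip\noindent\textbf{Step 4: smoothness.}
Let $K'$ be a compact subsurface of the interior of $C^*$. Write $\Phi(v,\sigma,y)=(a,\ev,\xi|_{K'})$ for the solution, with the $W^{1,p}$-norm on the last entry.

First, each derivative of $\Phi$ in $v$, $y$ and the finite parameters $T_i,\vartheta_i$ is uniformly bounded. To see this, realise a small change of $(T_i,\vartheta_i)$ by stretching and twisting the segment $T_i/2-3\le s\le T_i/2-1$. On the fixed surface this changes the complex structure of that segment, in a way that is independent of $T_i$ up to translation. So $F_\sigma$ extends to a smooth map of the extra parameters, with uniform bounds. The implicit function theorem gives a smooth family of solutions with uniformly bounded derivatives. By uniqueness these are the solutions of Step 3.

Next, let $\Phi^i$ be $\Phi$ with $T_i$ replaced by $\infty$. The solution with $T_i=\infty$ has bounded $2\delta$-norm. Cut it off to its value at the node, just before depth $T_i/2$. The result lies in the ball for $\sigma$ and solves $F_\sigma=(0,y)$ up to $O(e^{-\delta T_i/2})$. The bi-Lipschitz bound gives $\Phi-\Phi^i=O(e^{-\delta T_i/2})$. On balls of a fixed radius we have the interpolation inequality
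\[
\|\Psi\|_{C^m}\le C_m\|\Psi\|_{C^0}^{1/2}\|\Psi\|_{C^{2m}}^{1/2}.
\]
It shows that every derivative of $\Phi-\Phi^i$ is $O(e^{-\delta T_i/4})$. Hence every derivative of $\Phi$ that involves $T_i$ or $\vartheta_i$ is $O(e^{-\delta T_i/4})$.

A derivative in $\sigma_i$, of any positive order, is a combination of derivatives in $(T_i,\vartheta_i)$ of positive order, with coefficients bounded by powers of $T_i$. For a mixed derivative we use the estimate for the longest neck involved. So all derivatives of $\Phi$ in $(v,\sigma,y)$ are bounded where all $\sigma_i\ne0$. They are therefore Lipschitz there, and extend continuously. The estimate for $\Phi-\Phi^i$ shows that the extension agrees with $\Phi$ on the other strata. Thus $\Phi$ is smooth. Interior elliptic estimates, applied to the equation and its derivatives in the parameters, upgrade this to smoothness with values in $C^\infty$ on compact subsets of the interior of $K'$.

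Finally, 3) holds because the derivative of $F_\sigma$ is invertible on the whole ball. So the argument applies at every other point of $\cN$, with the same $\kappa$, once the parameters of the finite necks are counted among the $v$. This shows that $(b,\kappa)$ is a homeomorphism onto an open set, and that 2) holds for all windows at all points.
\end{proof}

\section{Extensions from nodal strata}\label{app:extension}

Let $S$ be a slice at $x$, and write $\sN=\sN(x)$. In the first two lemmas all objects are germs at $x$, and no equivariance is required. A smooth germ on $S_I$ is a function of $(b,u|_K)$ for a window $K$, which we trivialise by plumbing. Let $r_I$ set $\sigma_i=0$ for $i\in I$, keeping $u|_K$ and the other coordinates. Then $r_I^*$ extends smooth functions and forms from $S_I$ to $S$. It also extends perturbations on a trivial bundle: replace $\Pi$ by $\Pi\circ r_I$ in \eqref{eq:local}, and note that the complex structure on $K$ does not depend on $\sigma$.

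\begin{lemma}\label{lem:inclusion}
Let $R_i$, for $i\in\sN$, be linear operators on a vector space. Let $\eta_I$, for $\emptyset\ne I\subset\sN$, be vectors with $R_i\eta_I=\eta_{I\cup\{i\}}$. Then $\eta=\sum_{I\ne\emptyset}(-1)^{|I|+1}\eta_I$ satisfies $R_i\eta=\eta_{\{i\}}$.
\end{lemma}

\begin{proof}
For nonempty $I\not\ni i$, the terms of $I$ and $I\cup\{i\}$ cancel in $R_i\eta$.
\end{proof}

\begin{lemma}\label{lem:trivialise}
\leavevmode
\begin{enumerate}[a)]
\item Let $E$ be a Euclidean bundle on $S$. Let $P_i$ be smooth orthogonal projections of $E|_{S_{\{i\}}}$ that commute where both are defined. Then $E$ has an orthogonal trivialisation in which all $P_i$ are constant. The same holds on $S_I$, with indices $i\notin I$.
\item Let $E_I$ be Euclidean bundles on $S_I$, for $\emptyset\ne I\subset\sN$. Let $\iota_{II'}\colon E_{I'}\to E_I|_{S_{I'}}$, for $I\subset I'$, be isometric embeddings compatible with composition. Suppose the projections of each $E_I$ onto their images satisfy $P_{I'}P_{I''}=P_{I'\cup I''}$. Then there are Euclidean spaces $Q_I$ and orthogonal trivialisations $E_I\cong F_I=\bigoplus_{I'\supset I}Q_{I'}$ in which all $\iota_{II'}$ are the inclusions. In particular, the inclusions into $F=\bigoplus_IQ_I$ satisfy \eqref{eq:embed}.
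\end{enumerate}
\end{lemma}

\begin{proof}
a) Order $\sN$, choose an orthogonal trivialisation, and put $P_i^0=P_i(x)$. Suppose $P_i=P_i^0$ on $S_{\{i\}}$ for all $i<j$. The projection $\widetilde P=r_{\{j\}}^*P_j$ commutes with $P_i^0$ on $S_{\{i\}}$ for $i<j$, because $r_{\{j\}}$ takes $S_{\{i\}}$ to $S_{\{i,j\}}$. Let $\Psi$ be the orthogonal part in the polar decomposition of
\[
P_j^0\widetilde P+(1-P_j^0)(1-\widetilde P),
\]
which is the identity at $x$. Then $\Psi\widetilde P\Psi^{-1}=P_j^0$, and $\Psi$ commutes with $P_i^0$ on $S_{\{i\}}$ for $i<j$. Changing the trivialisation by $\Psi$ completes the inductive step.

b) Let $Q_I\subset E_I(x)$ be the orthogonal complement of the images of all $E_{I'}(x)$ with $I'\supsetneq I$. The joint eigenspaces of the projections on $E_I(x)$ are the images of the $Q_{I'}$ with $I'\supset I$. This gives the trivialisations at $x$.

We extend them by descending induction on $I$. By a), we can trivialise $E_I$, extending the choice at $x$, so that each $\iota_{II'}$ has image $F_{I'}$. Then $\iota_{II'}$ is a map $g_{I'}\colon S_{I'}\to\mathrm O(F_{I'})$ with $g_{I'}(x)=1$. On $S_{I''}$, for $I''\supset I'$, it restricts to $g_{I''}$ on $F_{I''}$. Extend $r_{I'}^*\log g_{I'}$ by zero to an endomorphism of $F_I$. Apply Lemma~\ref{lem:inclusion} to these endomorphisms, with indices $i\notin I$ and $R_i\eta=(r_{\{i\}}^*\eta)P_{I\cup\{i\}}$. We get a skew endomorphism $\eta$ on $S_I$ such that $e^\eta|_{F_{I'}}=g_{I'}$ on each $S_{I'}$. Changing the trivialisation by $e^{-\eta}$ completes the step.
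\end{proof}

\begin{lemma}\label{lem:convex}
Let $E$ be a Euclidean bundle over a compact metrisable orbispace $Z$, and let $Z'\subset Z$ be closed. Let $\Omega\subset E$ be an open neighbourhood of the zero section such that $\Omega|_{Z'}$ is fibrewise convex. Then there is an open, fibrewise convex neighbourhood $O\subset\Omega$ of the zero section with $O|_{Z'}=\Omega|_{Z'}$.
\end{lemma}

\begin{proof}
Fibrewise convex hulls of open sets are open. By Carath\'eodory's theorem, the hull of a compact set is compact, and the hulls of its small neighbourhoods shrink to its hull.

Exhaust $\Omega|_{Z'}$ by compact sets $K_j$. We construct increasing open, fibrewise convex sets $O_j$ that are relatively compact in $\Omega$. Let $O_0$ be a small ball bundle. Given $O_j$, the hull of $\overline{O_j}|_{Z'}\cup K_j$ is a compact subset of $\Omega|_{Z'}$. So it has an open, fibrewise convex neighbourhood $O'$ that is relatively compact in $\Omega$. The set
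\[
V=\{x\in Z:(\overline{O_j})_x\subset O'_x\}
\]
is open and contains $Z'$. Put $O_{j+1}=O_j\cup O'|_V$. Each of its fibres is a fibre of $O_j$ or of $O'$, so it is fibrewise convex, and it contains $K_j$. Now take $O=\bigcup_jO_j$.
\end{proof}

\begin{thebibliography}{AFOOO26}
\bibitem[AFOOO26]{AFOOO} M.~Abouzaid, K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono, \emph{Quantum cohomology and split generation in Lagrangian Floer theory}, arXiv:2606.12257.
\bibitem[AMS21]{AMS21} M.~Abouzaid, M.~McLean and I.~Smith, \emph{Complex cobordism, Hamiltonian loops and global Kuranishi charts}, arXiv:2110.14320.
\bibitem[AMS23]{AMS23} M.~Abouzaid, M.~McLean and I.~Smith, \emph{Gromov--Witten invariants in complex and Morava-local $K$-theories}, arXiv:2307.01883.
\bibitem[ACG11]{ACG} E.~Arbarello, M.~Cornalba and P.~Griffiths, \emph{Geometry of algebraic curves II}, Springer, 2011.
\bibitem[BX22]{BX22} S.~Bai and G.~Xu, \emph{Arnold conjecture over integers}, arXiv:2209.08599.
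\bibitem[ES24]{ES24} T.~Ekholm and V.~Shende, \emph{Counting bare curves}, arXiv:2406.00890.
\bibitem[FOOO16]{FOOO16} K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono, \emph{Exponential decay estimates and smoothness of the moduli space of pseudoholomorphic curves}, arXiv:1603.07026.
\bibitem[FOOO18]{FOOO18} K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono, \emph{Construction of Kuranishi structures on the moduli spaces of pseudo holomorphic disks I, II}, arXiv:1710.01459 and arXiv:1808.06106.
\bibitem[HH25]{HH25} A.~Hirschi and K.~Hugtenburg, \emph{Open-closed Deligne--Mumford field theories: geometric foundations}, arXiv:2501.04687.
\bibitem[HH26]{HH26} A.~Hirschi and K.~Hugtenburg, \emph{Open-closed Deligne--Mumford field theories: construction}, arXiv:2605.03521.
\bibitem[HS22]{HS22} A.~Hirschi and M.~Swaminathan, \emph{Global Kuranishi charts and a product formula in symplectic Gromov--Witten theory}, arXiv:2212.11797.
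\bibitem[HWZ17]{HWZ17} H.~Hofer, K.~Wysocki and E.~Zehnder, \emph{Applications of polyfold theory I: the polyfolds of Gromov--Witten theory}, Mem. Amer. Math. Soc. \textbf{248} (2017).
\bibitem[H\"or85]{Hor85} L.~H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, 1985.
\bibitem[IS99]{IS99} S.~Ivashkovich and V.~Shevchishin, \emph{Gromov compactness theorem for stable curves}, arXiv:math/9903047.
\bibitem[IS02]{IS02} S.~Ivashkovich and V.~Shevchishin, \emph{Reflection principle and $J$-complex curves with boundary on totally real immersions}, Commun. Contemp. Math. \textbf{4} (2002).
\bibitem[Liu20]{Liu20} C.-C.~M.~Liu, \emph{Moduli of $J$-holomorphic curves with Lagrangian boundary conditions and open Gromov--Witten invariants for an $S^1$-equivariant pair}, J. Iran. Math. Soc. \textbf{1} (2020).
\bibitem[MS12]{MS12} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, second edition, Amer. Math. Soc., 2012.
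\bibitem[MW24]{MW24} D.~McDuff and K.~Wehrheim, \emph{Polyfold fundamental classes and globally structured multivalued perturbations}, arXiv:2406.15176.
\bibitem[Par16]{Par16} J.~Pardon, \emph{An algebraic approach to virtual fundamental cycles on moduli spaces of pseudo-holomorphic curves}, Geom. Topol. \textbf{20} (2016), 779--1034.
\bibitem[Par22]{Par22} J.~Pardon, \emph{Enough vector bundles on orbispaces}, Compos. Math. \textbf{158} (2022); arXiv:1906.05816.
\bibitem[Rab24]{Rab24} M.~Rabah, \emph{Fukaya algebra over $\bZ$}, arXiv:2411.14657.
\bibitem[Rab26]{Rab26} M.~Rabah, \emph{A Lagrangian Floer theory over the integers and finite fields}, arXiv:2611.16410.
\bibitem[Rez22]{Rez22} S.~Rezchikov, \emph{Integral Arnol'd conjecture}, arXiv:2209.11165.
\bibitem[Sal99]{Sal99} D.~Salamon, \emph{Lectures on Floer homology}, IAS/Park City Math. Ser. \textbf{7}, Amer. Math. Soc., 1999.
\bibitem[Sie96]{Sie96} B.~Siebert, \emph{Gromov--Witten invariants of general symplectic manifolds}, arXiv:dg-ga/9608005.
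\bibitem[Ye94]{Ye94} R.~Ye, \emph{Gromov's compactness theorem for pseudo holomorphic curves}, Trans. Amer. Math. Soc. \textbf{342} (1994).
\end{thebibliography}

\end{document}
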